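\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\se}{\mathsf e}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title{Double-wells in a strong magnetic field: absence of tunneling\\ for all large values of the coupling constant}
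\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct one smooth nonpositive potential, independent of the coupling constant $\lambda$, whose inversion-symmetric magnetic double well has an exactly degenerate ground state for \emph{every} sufficiently large $\lambda$. The degenerate level has a spectral gap uniform in $\lambda$, and its eigenspace is spanned by two states, each exponentially concentrated in one well. In earlier examples tunneling vanishes at isolated values of $\lambda$. The potential is supported in a strip and not in a compact set: each well is accompanied by a straight channel of the same depth and of higher ground energy. The flux between the channels turns the first Born approximation of the splitting into a Fourier--Laplace transform. We invert this transform on a complex neighborhood of a half-line of couplings and remove the splitting by iteration.
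\end{abstract}
\tableofcontents

\section{Introduction and main theorem}

We consider an electron in the plane, in a constant magnetic field and a double-well potential. With $P=-i\nabla$, $x^\perp=(-x_2,x_1)$ and $b>0$, the Hamiltonian is
\begin{equation}\label{eq:H}
 H_v(\lambda)=\Big(P-\frac{b\lambda}{2}x^\perp\Big)^2+\lambda^2v(x+\mathbf d)+\lambda^2v(-x+\mathbf d),
 \qquad \mathbf d=(d_1,0).
\end{equation}
Here $v$ is a single well and $\lambda$ is large. The operator commutes with $x\mapsto-x$. Let $E_{\rm even}$ and $E_{\rm odd}$ be the bottoms of its spectrum on even and odd functions. The \emph{splitting} $E_{\rm odd}-E_{\rm even}$ is the rate at which a particle passes from one well to the other.

Without a magnetic field the splitting is positive, and its exponential size is an Agmon distance \cite{HS84,Simon84}. With a field, different paths carry different phases. Helffer and Sj\"ostrand showed for weak fields that two geodesics can interfere and produce crossings \cite{HS87}; degeneracies due to special values of a flux are discussed in \cite{Helffer88}. In the scaling \eqref{eq:H}, well-separated radial wells still have a nonzero splitting \cite{FSW22,HK24,Mor24}.

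Fefferman, Shapiro and Weinstein found, for each large $\lambda$, a nonradial well depending on $\lambda$ for which the splitting is zero \cite{FSW-PNAS,FSW-absence}. Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro and Weinstein then constructed one well for which it is zero along a sequence $\lambda_n\to\infty$ with asymptotically constant spacing \cite{BFGHSW}. In the other direction, suppose that $v$ has compact support and a unique nondegenerate minimum, that $d_1$ is large and that $b<b_\varepsilon$. Then the splitting is at least $e^{-\lambda^{1+\varepsilon}}$ in modulus outside a set of couplings of density zero \cite{FSW-lower}. A related bound for large separation is proved in \cite{FKSW}. In \cite[Section 1.3]{FSW-lower} the authors note that for larger $b$ they cannot exclude that tunneling vanishes for all large $\lambda$. They also ask whether their bounds extend to wells without compact support.

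We show that one potential can remove tunneling for all large couplings at once.

\begin{theorem}\label{thm:main}
For every $b>0$ there are $d_1,\lambda_0,c>0$ and a potential $v\in C^\infty(\R^2;[-1,0])$, with bounded derivatives and with support in the strip $|x_1|<d_1$, such that the following hold for every $\lambda\ge\lambda_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The bottom of the spectrum of $H_v(\lambda)$ is an eigenvalue of multiplicity exactly two, and
\[
 E_{\rm odd}(\lambda)=E_{\rm even}(\lambda).
\]
\item The rest of the spectrum lies at least $c$ above this eigenvalue.
\item The double-well potential has two isolated nondegenerate global minima $\pm x_*$. The ground eigenspace has an orthonormal basis $\psi(x),\psi(-x)$ such that, for each $\varepsilon>0$, the norm of $\psi$ in $L^2(|x-x_*|>\varepsilon)$ is $O(e^{-c_\varepsilon\lambda})$.
\end{enumerate}
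\end{theorem}

Thus, whatever the value of $\lambda\ge\lambda_0$, a particle prepared in the state $\psi$ stays in one well forever.

Our $v$ lies outside the class of \cite{FSW-lower} in two ways. Its support is not compact, and its minimum value is also attained on a line, the bottom of a channel. The channel has a higher ground energy than the well, and by (iii) it carries an exponentially small part of the mass. The single well does satisfy the standing spectral assumption of \cite{FSW-PNAS}: a simple ground state with a gap uniform in $\lambda$ (Remark~\ref{rem:single}). So for wells supported in a strip, this assumption implies no lower bound on tunneling at any large coupling. We do not decide whether tunneling can vanish identically for a well with a unique minimum. Also, unlike in \cite{BFGHSW}, the displacement is chosen together with $v$.

\medskip\noindent\textbf{Idea of the construction.}
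Use coordinates $(x,y)$, normalize the field to be $\lambda$, and put the channels at $x=\pm d$. The two ground states have small tails that run along the channels like $e^{\pm i\lambda dy-\kappa|y|}$, where $\kappa=\kappa(\lambda)$. Add a weak potential $\rho(x-a)q(y)$ beside one channel, and its inverted copy beside the other. Following \cite{FSW-PNAS} we call it a \emph{sophon}. To first order it changes the splitting by a multiple of
\[
 \hat q(2\lambda d+2i\kappa)+\hat q(-2\lambda d+2i\kappa),
 \qquad \hat q(\zeta)=\int q(y)e^{i\zeta y}\dd y .
\]
This expression makes sense on the thin complex domain $d|\Ima\lambda|<\Rea\kappa(\lambda)$. Cauchy's formula shows, up to a small error, that every decaying holomorphic function on that domain has this form. So one function $q$ has enough freedom to cancel the splitting for all $\lambda$.

There are three difficulties. First, a fixed perturbation is not small as $\lambda\to\infty$. We use the log-flat profile of \cite{BFGHSW} for $\rho$, together with the observation made there that each additional scattering costs an additional flat factor. Second, the whole complex domain must lie where $\lambda$ is large. We tune the well so that its ground state meets the continuous spectrum at a large coupling, and so that $\kappa$ varies slowly. Third, the domain depends on $q$. We iterate on shrinking domains, as in \cite{Moser}, with an $L^2$ estimate that loses nothing as they shrink. Correcting a first Born term by iteration is a known way to make waveguides and obstacles invisible under finitely many conditions \cite{BCN,Chesnel}. Here there is a continuum of conditions.

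\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:construction} defines the potential up to the choice of $q$. Section~\ref{sec:channel} describes the resolvent of the channels. Section~\ref{sec:reduction} reduces the degeneracy to two scalar equations and computes their derivatives in $q$. Section~\ref{sec:threshold} tunes the well, Section~\ref{sec:linear} solves the linear problem, and Section~\ref{sec:iteration} constructs $q$ and proves Theorem~\ref{thm:main}. The appendix contains the Liouville--Green estimates.

\section{Construction of the potential}\label{sec:construction}

\subsection{Normalization}
From now on $r=(x,y)$. We work with
\[
 H=H_0+\lambda^2V_R(r)+\lambda^2V_R(-r),\qquad
 H_0=-\partial_x^2+(-i\partial_y-\lambda x)^2+\lambda^2W(x).
\]
The total potential $V$ will take values in $[0,B+1]$ and will equal $B+1$ outside two narrow strips around $x=\pm d$. The even gauge factor $e^{i\lambda xy/2}$ and a dilation by $b\sqrt{B+1}$ turn $H-(B+1)\lambda^2$ into a multiple of \eqref{eq:H}, with coupling $b(B+1)\lambda$ and potential $V/(B+1)-1$. It therefore suffices to prove (i)--(iii) for $H$.

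\subsection{The channels and their actions}
Let $L$ be large, and put $d=L^2$, $a=d+2L$ and $r_0=1/100$. Choose $w_0,w_1\in C^\infty(\R;[0,1])$ as follows. The function $w_0(z)$ equals $z^2$ near $0$, is positive for $z\ne0$, and equals $1$ for $|z|\ge1$. The function $w_1$ vanishes exactly on $[-L,6L]$ and equals $1$ outside $[-L-1,6L+1]$. Set
\[
 W(x)=w_0(|x|-d)+Bw_1(|x|-d),
\]
\[
 p(x,\xi)=\sqrt{W(x)+(x-\xi)^2},\qquad
 \Phi(x',x;\xi)=\int_{x'}^xp(z,\xi)\dd z,\qquad S(x)=|\Phi(d,x;d)|.
\]
A wave with momentum $\lambda\xi$ in the $y$ direction decays by $e^{-\lambda\Phi}$ between $x'$ and $x$. The mode of the right channel has size $e^{-\lambda S(x)}$.

\begin{lemma}[Action inequalities]\label{lem:actions}
If $L$ is large and then $B$ is large, there are $X=d+4L+O(1)$ and $c>0$ such that, for all $\xi\in\R$,
\begin{align}
 \Phi(-X,a;\xi)&\ge S(X)+S(-a)+c\min(|\xi+d|,|\xi+d|^2),\label{eq:A1}\\
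 \Phi(-X+r_0,a;\xi)&\ge S(X)+S(-a)-6r_0L,\label{eq:A2}\\
 \Phi(-a,a;\xi)&\ge S(-a),\label{eq:A3}\\
 \min\{S(-x),\Phi(-x',x;\xi)\}&\ge S(-a)+L^3/10\qquad(x,x'\ge a+L/20).\label{eq:A4}
\end{align}
Moreover $S(d+z)=z^2/2+O(L)$ for $0\le z\le5L$. Both $O$-constants are absolute.
\end{lemma}

\begin{proof}
The function $\Phi$ is strongly convex in $\xi$ on bounded sets. On the barrier $|x|<d-L$, dominated convergence gives $\int|\partial_\xi p|\dd x\to0$ as $B\to\infty$, uniformly for $|\xi|\le d$. On $d-L\le|x|\le d+6L$ we have $|x-\xi|\le p\le|x-\xi|+1$ and $\partial_\xi p=\operatorname{sgn}(\xi-x)+O(\langle x-\xi\rangle^{-2})$. This gives the formula for $S$, and
\[
 \partial_\xi\Phi(-X,a;-d)=(X-d)-L-3L+O(1).
\]
Choose $X$ so that this derivative vanishes. Since $\Phi(-X,a;-d)=S(X)+S(-a)$, we get \eqref{eq:A1}.

When $\xi$ moves from $-d$ to $-d\pm L/2$, the function $\partial_\xi p$ changes by more than $1$ on an $x$-interval of length $L/2-4$. Hence $|\partial_\xi\Phi(-X,a;\xi)|\ge r_0$ for $|\xi+d|\ge L/2$. Removing $[-X,-X+r_0]$ costs at most $r_0(|\xi+d|+5L)$, and \eqref{eq:A2} follows.

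The left side of \eqref{eq:A3} is smallest at $\xi=0$. The barrier contributes the same amount to both sides, up to $o(1)$. The rest contributes at least $6dL+3L^2$ on the left and at most $6dL+2L^2+4L$ on the right. Finally, \eqref{eq:A4} follows from \eqref{eq:A3} and $p(z,\xi)+p(-z,\xi)\ge2z$, and from $p(-z,d)\ge2d$ for $z\ge a$.
\end{proof}

\subsection{The well, the bump and the sophon}
The potential $V_R$ has three components, which we label $w$, $b$, $c$:
\begin{equation}\label{eq:VR}
 V_R(r)=v^\circ(r-r_w)+A\chi_b(r-r_b)+\rho(x-a)q(y),
 \qquad r_w=(X,-2Y),\quad r_b=(a+L/10,-Y).
\end{equation}
The \emph{well} $v^\circ$ is smooth, radial and supported in $|r|<r_0$. It takes values in $[-1,0]$, equals $-1$ only at $0$, and near $0$
\[
 1+v^\circ(r)=\tfrac14|r|^2-c_4\alpha|r|^4+2c_6\delta|r|^6-c_8|r|^8,
 \qquad \tfrac12\delta^2\le\alpha\le2\delta^2 .
\]
Here $\delta>0$ is small, and $1/c_j$ is the expectation of $|r|^j$ in the ground state of $-\Delta+|r|^2/2$. We use a fixed cutoff, so that $v^\circ$ depends smoothly on $(\alpha,\delta)$ down to $(0,0)$.

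The \emph{bump} has a fixed smooth nonzero profile $\chi_b\ge0$ supported in the unit disc, and $0\le A\le\delta$. The \emph{sophon} has the profile
\[
 \rho(t)=\chi_c(t)e^{-\log^2t}\quad(t>0),\qquad \rho(t)=0\quad(t\le0),
\]
where the cutoff $0\le\chi_c\le1$ equals $1$ near $0$ and vanishes for $t\ge t_0$. The function $q$ is supported in $[-1,\infty)$. We call the well and the bump the \emph{passive} components.

\paragraph{Parameter hierarchy.}
We fix $L$, then $B$ and $X$, then $Y$ large and $t_0$ small. Constants may depend on these choices, but never on $\delta$, $\lambda$, or the parameter $\nu$ introduced below. Next we take $\delta$ small. The numbers $\alpha$ and $A$ are chosen in Section~\ref{sec:threshold}, and $q$ in Section~\ref{sec:iteration}.

\paragraph{Standing convention.}
The coupling ranges over the half-strip
\[
 \Lambda=\{\lambda:\ \Rea\lambda>1/(2\delta),\ |\Ima\lambda|<1/(10d)\}.
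\]
In inequalities and weights, $\lambda$ stands for $\Rea\lambda$. The pairing $\ip fg=\int fg$ is bilinear. We write $Z\prec Z'$ for $Z\le e^{o(\log^2\lambda)}Z'$, so that powers of $\lambda$ are absorbed. We put
\[
 \mathfrak u=e^{-\lambda S(a)},\qquad \tau=e^{-\lambda S(-a)},\qquad
 \ell=e^{-\log^2\lambda},\qquad \omega(\lambda)=e^{\frac14\log^2(2+\lambda)} .
\]
Splitting at $t=\lambda^{-1}\log^2\lambda$ for the first bound, and integrating over $[1/\lambda,2/\lambda]$ for the second, we have
\begin{equation}\label{eq:flat}
 \sup_t\rho(t)e^{-\lambda t}\prec\ell\prec\int\rho(t)e^{-C\lambda t}\dd t .
\end{equation}

\section{The channel resolvent}\label{sec:channel}

In this section we continue the resolvent of $H_0$ to complex parameters and separate its singularity at the bottom of the spectrum. The Fourier transform in $y$ decomposes $H_0$ into the operators
\[
 L_k=-\partial_x^2+(k-\lambda x)^2+\lambda^2W(x).
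\]
Let $G_k(x,x')$ be the kernel of $(L_k-E)^{-1}$, so that $G_{-k}(x,x')=G_k(-x,-x')$. Put $\xi=\Rea k/\Rea\lambda$, and let $n_k$ be the distance from $\Rea k$ to $\{\pm d\Rea\lambda\}$.

\subsection{The channel mode}

\begin{lemma}\label{lem:mode}
Given $C_1$, there is $c>0$ with the following property. For $|\Rea(k-\lambda d)|\le C_1\sqrt\lambda$ and $|\Ima k|\le c\sqrt\lambda$, the operator $L_k$ has a simple eigenvalue
\[
 \varepsilon(k)=\sqrt2\lambda+\tfrac12(k-\lambda d)^2+O(e^{-c\lambda}).
\]
Its eigenfunction $u_k$, normalized by $\int u_k^2=1$, is exponentially close in $H^1$ to a multiple of $\exp[-\lambda(x-d/2-k/2\lambda)^2/\sqrt2]$. Both are holomorphic in $(\lambda,k)$. For $|E-\sqrt2\lambda|\le1$,
\[
 G_k(x,x')=\frac{u_k(x)u_k(x')}{\varepsilon(k)-E}+O(\lambda^{-1/2}),
\]
with a holomorphic remainder.
\end{lemma}

\begin{proof}
Rescale $x-d$ by $(\Rea\lambda)^{-1/2}$ and divide by $\Rea\lambda$. For real $\lambda$ and $k$, the harmonic approximation shows that the low eigenvalues are $\sqrt2(2n+1)+(k-\lambda d)^2/2\lambda+o(1)$. The imaginary parts of $k$ and $\lambda$ add a form with relative bound $O(c+1/\lambda)$. So the lowest Riesz projection keeps rank one, and the reduced resolvent is bounded from $H^{-1}$ to $H^1$ in the rescaled variable. This gives the kernel bound. The stated Gaussian solves the eigenvalue equation exactly where $W=(x-d)^2$, so a cutoff makes it an exponentially accurate quasimode.
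\end{proof}

For real $\lambda$ it follows that $H_0\ge\sqrt2\lambda-O(e^{-c\lambda})$, since the potential of $L_k$ exceeds $2\lambda$ when $n_k\ge C_1\sqrt\lambda$ and $C_1$ is large.

We use a decay rate $\kappa$, with $|\kappa|<1/10$, in place of the energy. The equation $[\varepsilon(k+i\kappa)-\varepsilon(k-i\kappa)]/\kappa=0$ has one root $k_c=\lambda d+O(e^{-c\lambda})$ near $\lambda d$. Put
\[
 k_\pm=k_c\pm i\kappa,\qquad \zeta_\pm=\pm2k_\pm,\qquad
 E=\varepsilon(k_\pm)=\sqrt2\lambda-\tfrac12\kappa^2+O(e^{-c\lambda}).
\]
Both $k_c$ and $E$ are holomorphic and even in $\kappa$, and $|\Ima k_\pm|<1/4$. We absorb a holomorphic factor $\sqrt2+O(e^{-c\lambda})$ into $u_k$, so that the polar term of $G_k$ becomes $u_k(x)u_k(x')/[(k-k_+)(k-k_-)]$.

\begin{lemma}[Transverse decay]\label{lem:LG}
Let $x$ and $x'$ lie in $[a,d+6L]$. If $|k-\lambda d|\le2$, then
\begin{equation}\label{eq:u}
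 |u_k(\pm x)|\asymp\lambda^{1/4}e^{-\lambda S(\pm x)},
\end{equation}
and $\arg u_k(\pm x)$ varies by $O(t_0+1/\lambda)$ on $[a,a+t_0]$. If $\Ima k=1$, then
\begin{equation}\label{eq:Gcross}
 |G_k(x,-x')|\lesssim\lambda^{1/2}\big(\langle n_k\rangle^{-2}+\lambda^{-1}\big)e^{-\lambda\Phi(-x',x;\xi)} .
\end{equation}
\end{lemma}

The proof is in the appendix. With \eqref{eq:flat}, the lemma shows that
\begin{equation}\label{eq:m}
 m=\lambda^2\int\rho(x-a)u_{k_c}(x)u_{k_c}(-x)\dd x
\end{equation}
is comparable in modulus to the integral of the modulus, and that $\mathfrak u\tau\ell\prec|m|$. This number is the strength with which the sophon couples the two channels.

\subsection{Decomposition of the kernel}
The outgoing modes of the two channels, and their transposes, are
\[
 \se=u_{k_+}(x)e^{ik_+y},\quad \se_\times=u_{k_-}(-x)e^{-ik_-y},\qquad
 \se'=u_{k_-}(x)e^{-ik_-y},\quad \se'_\times=u_{k_+}(-x)e^{ik_+y}.
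\]
For real $\lambda$ and $\kappa>0$, the energy $E$ lies below the spectrum of $H_0$, and the resolvent has kernel $R_0(r,r')=\frac1{2\pi}\int e^{ik(y-y')}G_k(x,x')\dd k$. Let $x,x'\in[a,d+6L]$. Moving the contour past two of the four poles $\pm k_\pm$ gives
\begin{align*}
 R_0(r,r')&=\frac{\se(r)\se'(r')+\se_\times(r)\se'_\times(r')}{2\kappa}+K(r,r'),\\
 R_0(r,-r')&=\frac{\se(r)\se'_\times(r')+\se_\times(r)\se'(r')}{2\kappa}+K^\times(r,r').
\end{align*}
Here
\begin{equation}\label{eq:Kx}
 K^\times(r,r')=\frac1{2\pi}\int_{\Ima k=1}e^{ik(y+y')}G_k(x,-x')\dd k,
\end{equation}
and $K=K^{\rm int}+K^{\rm pole}$. For $y>y'$,
\begin{align}
 K^{\rm int}&=\frac1{2\pi}\int_{\Ima k=1}e^{ik(y-y')}G_k(x,x')\dd k,\notag\\
 K^{\rm pole}&=\se(r)\frac{u_{k_+}(x')e^{-ik_+y'}-\se'(r')}{2\kappa}
 +\se_\times(r)\frac{u_{k_-}(-x')e^{ik_-y'}-\se'_\times(r')}{2\kappa}.\label{eq:pole}
\end{align}
For $y<y'$ the contour is $\Ima k=-1$, and in \eqref{eq:pole} one exchanges $r\leftrightarrow r'$ and $k_\pm\leftrightarrow k_\mp$ and reverses the signs in the exponents. These formulas are holomorphic for $\lambda\in\Lambda$ and $|\kappa|<1/10$. The kernel $K^{\rm int}$ is even in $\kappa$. By analytic continuation, $K(H_0-E)\varphi=\varphi$ for test functions supported in $a<x<d+6L$.

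\begin{proposition}[The integral part]\label{prop:int}
As an operator in $x$ on $L^2([a,d+6L])$,
\begin{equation}\label{eq:near}
 \|K^{\rm int}(y,y')\|\lesssim\lambda^{-1}e^{-c\lambda|y-y'|}+e^{-c\lambda-|y-y'|}.
\end{equation}
If $Y$ is large, $|y-y'|\ge Y/2$ and $|x-x'|\ge1$, then
\begin{equation}\label{eq:far}
 |K^{\rm int}(r,r')|\lesssim e^{-c\sqrt\lambda|y-y'|}\,e^{-\lambda S(x)-\lambda S(x')}.
\end{equation}
\end{proposition}

This is also proved in the appendix.

\section{Parity reduction and the Born formula}\label{sec:reduction}

In this section we reduce each parity sector to a $2\times2$ matrix, acting on the amplitudes in the channel and in the well. We then compute how the two sectors respond to a change of $q$.

\subsection{The radial well}
Let $H_{\rm disc}$ be $H_0$ on the disc $|r-r_w|<L$, where $W=1$, with Dirichlet conditions. Let $R_{\rm disc}=(H_{\rm disc}-E)^{-1}$, $U_w=\lambda^2v^\circ(\cdot-r_w)$ and $H_w=H_{\rm disc}+U_w$. A gauge factor $e^{i\lambda\gamma}$ with $\gamma(r_w)=0$ makes these operators invariant under rotations about $r_w$.

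\begin{lemma}\label{lem:well}
For $\lambda\in\Lambda$, the operator $H_w$ has a simple eigenvalue $\varepsilon_w$ with projection $\phi\otimes\phi'$, where $\phi=e^{i\lambda\gamma}\phi_0$, $\phi'=e^{-i\lambda\gamma}\phi_0$ and $\phi_0$ is radial. The reduced resolvent $R^\perp$ at $E$ has norm $O(1/\lambda)$. Moreover
\begin{equation}\label{eq:Pi}
 \sqrt2\lambda-\varepsilon_w=\Pi(1/\lambda)+O(\lambda^{-10}),\qquad
 \Pi(z)=\alpha-(2\delta+O(\delta^4))z+(1+O(\delta^3))z^2+\cdots,
\end{equation}
where $\Pi$ is a polynomial with bounded real coefficients.

Put $f=U_w\phi$ and $f'=U_w\phi'$. There is a holomorphic $\Gamma$, with $\lambda^{-C}\le|\Gamma|\le e^{\lambda}$, such that
\begin{equation}\label{eq:mean}
 \ip{f'}{\Psi}=\Gamma\Psi(r_w),\qquad \ip{\Psi'}{f}=\Gamma\Psi'(r_w)
\end{equation}
whenever $\Psi$ solves $(H_0-E)\Psi=0$, and $\Psi'$ solves the transposed equation, near $|r-r_w|\le r_0$.
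\end{lemma}

\begin{proof}
For real $\lambda$, the harmonic approximation gives a simple radial ground state and a gap of order $\lambda$ (compare \cite{HK24}). The form of $H_w(\lambda)-H_w(\Rea\lambda)$ has relative bound $O(1/\lambda)$, so this persists on $\Lambda$. On radial functions, after rescaling, $H_w/\lambda$ is near the origin
\[
 -\Delta+\tfrac12|r|^2-c_4\alpha\lambda^{-1}|r|^4+2c_6\delta\lambda^{-2}|r|^6-c_8\lambda^{-3}|r|^8 .
\]
Its Rayleigh--Schr\"odinger series gives quasimodes to any order, and hence \eqref{eq:Pi}.

The angular average of $e^{-i\lambda\gamma}\Psi$ is $\Psi(r_w)J$, where $J$ is the regular radial solution with $J(0)=1$. The same holds for $e^{i\lambda\gamma}\Psi'$. So \eqref{eq:mean} holds with $\Gamma=\lambda^2\int Jv^\circ\phi_0$. On the scale $\lambda^{-1/2}$, $\lambda^{-1/2}\phi_0$ converges to a positive Gaussian. On the scale $\lambda^{-1}$, $J$ converges to the Bessel function $I_0>0$. Beyond these scales \eqref{eq:LG} applies to the radial equations, and the imaginary parts of the exponents are $O(|\Ima\lambda|)+o(1)$. Thus $J$ and $\phi_0$ have arguments less than $1/4$ in modulus on the support of $v^\circ$, and $|J|\le e^{2r_0\lambda}$ there. Since $v^\circ\le0$, the bounds on $\Gamma$ follow.
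\end{proof}

The coupling between the well and its channel is measured by
\begin{equation}\label{eq:g}
 g=\Gamma\se(r_w),\qquad g'=\Gamma\se'(r_w),\qquad
 e^{-\lambda S(X)}\prec|g|,|g'|\prec e^{-\lambda S(X)+\lambda}.
\end{equation}

\subsection{Spaces and block estimates}
For $0\le\nu\le1/10$ let
\[
 \cD_\nu=\{(\lambda,\kappa):\ \lambda\in\Lambda,\ |\kappa|<1/10,\ \Ima\zeta_\pm>-2\nu\}.
\]
On this set $\Rea\kappa>-\nu$. On the passive components we use $L^2$. On the sophon strip $[a,a+t_0]\times[-1,\infty)$ we use a space $\cF$ of sources, with norm $\|\langle y\rangle^3e^{\nu y}F\|_2$, and a space $\cJ$ of waves
\[
 \psi=e^{ik_+y}\varphi_+(x)+e^{-ik_-y}\varphi_-(x)+\psi_0,\qquad
 \|\psi\|_\cJ=\inf\big(\|\varphi_+\|_2+\|\varphi_-\|_2+\|e^{-\nu y}\psi_0\|_2\big).
\]
The pairing of $\cJ$ with $\cF$ is bounded. For functions of $y$ supported in $[-1,\infty)$ put
\[
 \|q\|_\nu=\|\langle y\rangle^3e^{2\nu y}q\|_{L^2\cap L^\infty},\qquad
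 [h]=\|e^{2\nu y}h\|_{L^2\cap L^\infty}+|\hat h(\zeta_+)|+|\hat h(\zeta_-)|+|\hat h(2i\kappa)| .
\]
The quantity $[h]$ depends on $(\lambda,\kappa)$, and $[h]\lesssim\|h\|_\nu$. Directly from the definitions,
\begin{equation}\label{eq:mult}
 \|q\psi\|_\cF\lesssim\|q\|_\nu\|\psi\|_\cJ,\qquad
 |\ip{\psi'}{h\psi}|\lesssim[h]\,\|\psi'\|_\cJ\|\psi\|_\cJ .
\end{equation}

Let $S_i$ be the minimum of $S$ on component $i$. Thus $S_c=S(a)$, $S_b=2.205L^2+O(L)$ and $S_w\ge S(X)-5r_0L$. The block $K_{ij}$ takes sources on component $j$ to waves on component $i$. The letter $p$ as a subscript denotes either passive component, or their union.

\begin{lemma}\label{lem:blocks}
Uniformly on $\cD_\nu$,
\begin{gather*}
 \|K_{cc}\|,\|K_{bb}\|\lesssim\lambda^{-2},\qquad
 \|(K-R_{\rm disc})_{ww}\|\lesssim e^{-\lambda L/2},\qquad
 \|K_{ij}\|\prec e^{-\lambda(S_i+S_j)}\quad(i\ne j),\\
 \|K^\times_{ij}\|\prec\tau,\qquad
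 \|K^\times_{cw}\|,\|K^\times_{wc}\|\prec\tau e^{-\lambda(S(X)-6r_0L)},\qquad
 \|K^\times_{pp}\|\prec\tau e^{-\lambda L^3/10}.
\end{gather*}
The transposed kernels obey the same bounds. The modes $\se,\se'$ have norm $\prec e^{-\lambda S_i}$ on component $i$. The modes $\se_\times,\se'_\times$ have norm $\prec\tau$ on the sophon and $\prec\tau e^{-\lambda L^3/10}$ on the passive components. The passive bounds hold for all $|\kappa|<1/10$.
\end{lemma}

\begin{proof}
The bounds on the modes and on $K^\times$ follow from \eqref{eq:u}, \eqref{eq:Gcross}, \eqref{eq:Kx} and Lemma~\ref{lem:actions}. Those on $K^{\rm int}$ follow from Proposition~\ref{prop:int}, because distinct components are separated by $Y/2$ in $y$ and by $1$ in $x$.

Consider $K^{\rm pole}$, and omit the factor $\lambda^{1/2}e^{-\lambda S(x)-\lambda S(x')}$. By \eqref{eq:u} and Cauchy's estimate in $k$, each term of \eqref{eq:pole} is $e^{iz(y-y')}$, with $z=k_+$ or $z=-k_-$, times a coefficient $O(\langle y'\rangle e^{2\nu y'})$ that does not depend on $y$. Put $\beta=\Ima z+\nu>0$. Subtracting $e^{-iy'\Rea z-\nu y'}e^{izy}$ shows that
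\[
 \|1_{y>y'}e^{iz(y-y')}\|_\cJ\lesssim e^{-\nu y'}\big(1+\|1_{y>y'}e^{-\beta(y-y')}-e^{-\beta y}\|_{L^2(y>-1)}\big)\lesssim e^{-\nu y'}\langle y'\rangle^{1/2},
\]
uniformly in $\beta$. For $y<y'$ the kernel is $O(\langle y'\rangle e^{\nu(y+y')})$. So $K^{\rm pole}(\cdot,r')$ has $\cJ$-norm $\lesssim\langle y'\rangle^{3/2}e^{\nu y'}$, and this is integrable against $\cF$.

For the $ww$ block, let $\chi=1$ on $|r-r_w|\le0.6L$, with support in the disc. For $F$ supported in the well, $K(H_0-E)\chi R_{\rm disc}F=\chi R_{\rm disc}F$. Hence $KF=R_{\rm disc}F-K[H_0,\chi]R_{\rm disc}F$ on the well. The real part of the form of $H_{\rm disc}-E$ is at least $(1-o(1))\lambda^2$, so Agmon's estimate bounds the commutator term by $e^{-\lambda L/2}\|F\|$.
\end{proof}

\subsection{The secular matrix}
For $\sigma=\pm1$ put $\se_\sigma=\se+\sigma\se_\times$ and $\se'_\sigma=\se'+\sigma\se'_\times$. Put $\cK_\sigma=K+\sigma K^\times-R_{\rm disc}$, where $R_{\rm disc}$ acts only in the $ww$ block. Then
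\begin{equation}\label{eq:Rsigma}
 R_0(r,r')+\sigma R_0(r,-r')=\frac{\se_\sigma\otimes\se'_\sigma}{2\kappa}+R_{\rm disc}+\cK_\sigma .
\end{equation}
Define
\[
 Q=\lambda^2\rho(x-a)q(y),\qquad
 \cT_p=(U_w-U_wR^\perp U_w)\oplus\lambda^2A\chi_b(\cdot-r_b),\qquad \cT=\cT_p\oplus Q,
\]
\[
 a_1=\se_\sigma,\qquad a_2=\cK_\sigma f/g',\qquad a_1'=\se'_\sigma,\qquad a_2'=\cK_\sigma^{t}f'/g .
\]
If $\|q\|_\nu$ is less than a small constant, then $1+\cK_\sigma\cT$ is invertible by Lemma~\ref{lem:blocks}. Set
\[
 \cM_\sigma=\begin{pmatrix}2\kappa&-\ip{\se'_\sigma}{f}/g'\\
 -\ip{f'}{\se_\sigma}/g&(\varepsilon_w-E-\ip{f'}{\cK_\sigma f})/gg'\end{pmatrix}
 +\Big(\ip{a_i'}{\cT(1+\cK_\sigma\cT)^{-1}a_j}\Big)_{i,j=1,2}.
\]
This matrix is holomorphic in $(\lambda,\kappa,q)$, and Hermitian when these are real.

\begin{lemma}\label{lem:eigen}
If $\lambda$ and $q$ are real, $\kappa>0$ and $\det\cM_\sigma=0$, then $E$ is an eigenvalue of $H$ with an eigenfunction of parity $\sigma$.
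\end{lemma}

\begin{proof}
Let $(z_1,z_2)$ be a null vector. Put $\psi_{\rm in}=(1+\cK_\sigma\cT)^{-1}(z_1a_1+z_2a_2)$ and $F=z_2f/g'-\cT\psi_{\rm in}$. Then $F\in L^2$ and $\psi_{\rm in}=z_1\se_\sigma+\cK_\sigma F$. The two rows of $\cM_\sigma$ say that
\[
 2\kappa z_1=\ip{\se'_\sigma}{F},\qquad (\varepsilon_w-E)z_2/g'=\ip{f'}{\psi_{\rm in}}.
\]
By the second, $u=-z_2\phi/g'-R^\perp U_w\psi_{\rm in}$ solves $(H_w-E)u=-U_w\psi_{\rm in}$. Also $F_w=-U_w(\psi_{\rm in}+u)$, so $u=R_{\rm disc}F_w$. By the first row and \eqref{eq:Rsigma}, the function $\psi=R_0(F+\sigma F(-\cdot))$ equals $\psi_{\rm in}+u$ on the well and $\psi_{\rm in}$ on the other two components. Thus $F=-\lambda^2V_R\psi$ and $H\psi=E\psi$. If $\psi=0$, then successively $F$, $z_1$, $\psi_{\rm in}$ and $z_2$ vanish, which is excluded.
\end{proof}

For a quantity depending on $\sigma$, write $Z_\sigma=Z^\ev+\sigma Z^\od$. Put $M=\cM^\ev$, $N=\cM^\od$ and
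\begin{align}
 D&=gg'(\det M+\det N),\notag\\
 \cN&=\frac1m\Big[N_{11}-M_{11}\Big(\frac{N_{12}}{M_{12}}+\frac{N_{21}}{M_{21}}\Big)
 +\frac{M_{11}^2N_{22}-N_{11}\det N}{M_{12}M_{21}}\Big].\label{eq:N}
\end{align}
Both are real for real arguments. Expanding the determinant gives
\begin{equation}\label{eq:det}
 M_{11}\det\cM_\sigma=(M_{11}+\sigma N_{11})\frac{D}{gg'}+\sigma mM_{12}M_{21}\cN .
\end{equation}
So if $M_{11}\ne0$, the two equations $D=\cN=0$ give an eigenvalue in both parity sectors. We will use $D=0$ to determine $\kappa(\lambda)$, and $\cN=0$ to determine $q$.

\subsection{The Born formula}

\begin{proposition}\label{prop:Born}
There is $c>0$ such that the following hold on $\cD_\nu$, for $\|q\|_\nu<c$. The entries $M_{11}-2\kappa$, $M_{12}+1$ and $M_{21}+1$ are $O(e^{-c\lambda})$, and
\begin{equation}\label{eq:dD}
 |\cN(\lambda,\kappa;0)|\le e^{-\lambda L^3/20},\qquad |\partial_qD[h]|\lesssim e^{-c\lambda}[h].
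\end{equation}
The first inequality holds for all $|\kappa|<1/10$. Moreover, with $\tilde\zeta_\pm=\frac12\zeta_\pm\pm d\Rea\lambda+i$,
\begin{equation}\label{eq:dN}
 \partial_q\cN[h]=\sum_\pm\Big(c_\pm\hat h(\zeta_\pm)+\int_\R b_\pm(\eta)\hat h(\tilde\zeta_\pm+\eta)\dd\eta\Big)+O\big(\omega(\lambda)^{-3}[h]\big),
\end{equation}
where $c_\pm=1+O(\kappa)$ and $|b_\pm(\eta)|\lesssim|\kappa|\langle\eta\rangle^{-2}e^{-c|\eta|/\sqrt\lambda}$.
\end{proposition}

\begin{proof}
Every estimate below has a transposed version for the primed quantities, with the same proof. We write $\rho$ for $\rho(x-a)$.

\emph{Step 1: the undressed waves on the sophon.}
By \eqref{eq:mean}, $a_2=(K+\sigma K^\times)(\cdot,r_w)/\se'(r_w)$ on the sophon. By \eqref{eq:pole} and \eqref{eq:far},
\begin{equation}\label{eq:a2}
 a_2^\ev=\gamma_1\se+O_\cJ(\mathfrak ue^{-c\sqrt\lambda}),\qquad \gamma_1=O(1).
\end{equation}
For $a_2^\od$, let $k=-d\Rea\lambda+i+\eta$ with $\eta\in\R$, and let $x\in[a,a+t_0]$. Since $p$ is $1$-Lipschitz in $\xi$, \eqref{eq:A1} and \eqref{eq:Gcross} give, for small $t_0$,
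\begin{equation}\label{eq:tuned}
 |G_k(x,-X)|\lesssim\lambda^{1/2}\langle\eta\rangle^{-2}e^{-c|\eta|/\sqrt\lambda}\,e^{-\lambda S(X)-\lambda S(-x)+C\lambda(x-a)^2}.
\end{equation}
Both $S(x)$ and $S(-x)$ increase at a rate greater than $2$ on the sophon, and we take $Ct_0\le1$. Hence, by \eqref{eq:flat},
\begin{equation}\label{eq:sizes}
 \|a_j^\ev\|\prec\mathfrak u,\quad\|\rho a_j^\ev\|\prec\mathfrak u\ell,\quad
 \|a_j^\od\|\prec\tau,\quad\|\rho a_j^\od\|\prec\tau\ell\qquad\text{in }\cJ .
\end{equation}

\emph{Step 2: elimination of the passive components.}
Put $\Theta=\cT_p(1+\cK_{pp}\cT_p)^{-1}$, $\alpha_j=a_j-\cK_{cp}\Theta a_j$ and $\widehat\cK=\cK_{cc}-\cK_{cp}\Theta\cK_{pc}$. Regrouping the Neumann series gives
\begin{equation}\label{eq:elim}
 \cM_\sigma(q)_{ij}=\cM_\sigma(0)_{ij}+\ip{\alpha_i'}{Q(1+\widehat\cK Q)^{-1}\alpha_j}.
\end{equation}
By Lemma~\ref{lem:blocks} and \eqref{eq:g}, the source $\Theta a_j$ has norm $\prec e^{\lambda S(X)-\lambda L/2}$ on the well and $\prec e^{-\lambda L^2}$ on the bump. Its odd part contains a passive cross factor, so it is $O(\tau e^{-\lambda L^3/11})$. Applying Lemma~\ref{lem:blocks} once more,
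\[
 \|(\alpha_j-a_j)^\ev\|\prec\mathfrak ue^{-\lambda L/4},\quad
 \|(\alpha_j-a_j)^\od\|\prec\tau e^{-\lambda L/4},\quad
 \|\widehat\cK^\ev\|\lesssim\lambda^{-2},\quad\|\widehat\cK^\od\|\prec\tau .
\]
The same bounds give the assertions on $M_{11},M_{12},M_{21}$ at $q=0$. Every term of $N$ at $q=0$ contains a passive cross factor, so $N(0)=O(\tau e^{-\lambda L^3/11})$. Since $\tau/|m|\le e^{3L^2\lambda}$, this proves the first part of \eqref{eq:dD}.

\emph{Step 3: multiple scattering on the sophon.}
Let $\psi_j=(1+\widehat\cK Q)^{-1}\alpha_j$. Differentiating \eqref{eq:elim} gives
\[
 \partial_q(\cM_\sigma)_{ij}[h]=\lambda^2\ip{\psi_i'}{\rho h\psi_j}.
\]
The difference $\psi_j-\alpha_j=-(1+\widehat\cK Q)^{-1}\widehat\cK Q\alpha_j$ contains the factor $\rho\alpha_j$. By \eqref{eq:sizes} and Step 2,
\[
 \|(\psi_j-a_j)^\ev\|\prec\mathfrak u\ell,\qquad\|(\psi_j-a_j)^\od\|\prec\tau\ell .
\]
A term containing one such difference therefore has a second factor $\ell$, either from $\rho a_j$ or from another difference. By \eqref{eq:mult} and $\mathfrak u\tau\ell\prec|m|$,
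\[
 |\partial_qM_{ij}[h]|\prec\mathfrak u^2[h],\qquad
 \big|\partial_qN_{ij}[h]-\lambda^2\ip{a_i'}{\rho ha_j}^\od\big|\prec|m|\,\ell\,[h].
\]
Also $|N_{ij}/m|\prec1$ and $|\partial_qN_{ij}[h]/m|\prec[h]$. This proves the assertions on $M$ and, since $gg'M_{22}=O(1)$, on $D$. Inserting these bounds in \eqref{eq:N} yields
\[
 \partial_q\cN[h]=\frac{\lambda^2}m\ip{a_1'+2\kappa a_2'}{\rho h\,(a_1+2\kappa a_2)}^\od+O(\omega^{-3}[h]).
\]

\emph{Step 4: the main term.}
The odd part is a sum of two transposed terms. By \eqref{eq:a2}, one of them is, up to an admissible error, $1+O(\kappa)$ times
\[
 \frac{\lambda^2}m\ip{\se'}{\rho h\,\se_\times}+\frac{2\kappa\lambda^2}{m\,\se'(r_w)}\ip{\se'}{\rho h\,K^\times(\cdot,r_w)}.
\]
The first summand is $(1+O(\kappa))\hat h(\zeta_-)$, by \eqref{eq:m} and Cauchy's estimate in $k$. By \eqref{eq:Kx}, the second is $\int b_-(\eta)\hat h(\tilde\zeta_-+\eta)\dd\eta$, where
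\[
 b_-(\eta)=\frac{\kappa\lambda^2e^{-2ikY}}{\pi m\,\se'(r_w)}\int\rho\,u_{k_-}(x)G_k(x,-X)\dd x,\qquad k=-d\Rea\lambda+i+\eta .
\]
Use \eqref{eq:u} and \eqref{eq:tuned}. The factor $e^{C\lambda(x-a)^2}$ is bounded for $x-a\le\lambda^{-1/2}$, and the remaining range contributes $O(e^{-\sqrt\lambda})$ relative to $m$. This gives the bound on $b_-$. The transposed term gives the terms with the sign $+$.
\end{proof}

\section{The threshold}\label{sec:threshold}

In this section $q=0$. We choose $\alpha$ and $A$ so that the root $\kappa_0(\lambda)$ of $D=0$ passes slowly through zero at a coupling near $1/\delta$.

Let $\Delta(\lambda)$ be the value of $-gg'M_{22}$ at $\kappa=0$ and $A=0$. By Lemmas~\ref{lem:well} and~\ref{lem:blocks}, $\Delta=\Pi(1/\lambda)+O(\lambda^{-10})$. Hence $\Delta$ has a nondegenerate real minimum at a point $\lambda_*=1/\delta+O(1)$, with value $\alpha-\delta^2+O(\delta^3)$. Define $s>0$ by
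\[
 s^3=gg'(\lambda_*,0),\qquad\text{so that}\qquad s=e^{-(\frac{16}3L^2+O(L))\lambda_*}.
\]
By the intermediate value theorem we can fix $\alpha$ so that $\Delta(\lambda_*)=-s^2$. We then fix $A$ by
\[
 A\beta_b(\lambda_*,0)=2s,\qquad \beta_b=\lambda^2\ip{\se'}{\chi_b(\cdot-r_b)\se}.
\]
Since $\beta_b(\lambda_*,0)=e^{-(4.41L^2+O(L))\lambda_*}$, we have $A\le e^{-L^2\lambda_*/2}$.

On $\Rea\lambda>\lambda_*-1$, in a slightly narrower strip, we have
\[
 \theta(\lambda):=\sqrt{2(\Delta(\lambda)-\Delta(\lambda_*))}=\sqrt2\Big(\frac1{\lambda_*}-\frac1\lambda\Big)(1+O(\delta)).
\]
For $|\lambda-\lambda_*|\le2$ this is Taylor's formula with $\Delta''=2\delta^4(1+O(\delta))$. Elsewhere it follows from \eqref{eq:Pi} and $\Pi'(1/\lambda_*)=O(\delta^8)$. In particular $|\theta'|+|\theta''|\lesssim\delta^2$. Let $\lambda_1>\lambda_*$ solve $\theta(\lambda_1)=s$, so that $\lambda_1-\lambda_*\asymp s/\delta^2$. For a small constant $c$ put
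\[
 \cO=\{\lambda:\ \Rea\lambda>\lambda_1-c(\lambda_1-\lambda_*),\ |\Ima\lambda|<c\min(1,\Rea\lambda-\lambda_*)\}.
\]

\begin{proposition}\label{prop:threshold}
The equation $D(\lambda,\kappa;0)=0$ has a holomorphic solution $\kappa_0$ on $\cO$, real on the real axis, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $|\kappa_0|\lesssim\delta$, $|\kappa_0'|\lesssim\delta^2$ and $|\kappa_0''|\lesssim\delta^2/\min(1,|\lambda-\lambda_*|)$.
\item For real $\lambda\le\lambda_*+1$ we have $\kappa_0'\asymp\delta^2$, and $\kappa_0\le-cs$ at the left end of $\cO$. For real $\lambda\ge\lambda_*+1$ we have $\kappa_0\gtrsim\delta^2$. For real $\lambda\ge2\lambda_*$ we have $\kappa_0^2/2\ge\delta^2/5$.
\item $|\partial_\kappa D(\lambda,\kappa_0;0)|\gtrsim s^2$, and $\partial_\kappa D$ differs from this value by at most a quarter of its modulus for $|\kappa-\kappa_0|\le cs$.
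\end{enumerate}
\end{proposition}

\begin{proof}
In the Neumann series for $gg'M_{22}$, the terms involving only $K^{\rm int}$, $R_{\rm disc}$ and the well are even in $\kappa$. Every other term contains $e^{-2\lambda S_w}$ or $\tau^2$. In the series for $M_{11}$, so does every term that involves the well. Hence
\begin{align*}
 gg'M_{22}&=\tfrac12\kappa^2(1+O(e^{-c\lambda}))-\Delta+O(e^{-15L^2\lambda}),\\
 M_{11}&=2\kappa+A\beta_b+O(A^2\lambda^Ce^{-2\lambda S_b}+e^{-15L^2\lambda}),
\end{align*}
and $M_{12}M_{21}-\det N=1+O(e^{-c\lambda})$. Put $\varkappa=\kappa/s$ and $t=\theta/s$. Writing $\epsilon$ for holomorphic functions of size $O(e^{-c/\delta})$, we get
\[
 D/s^3=(\varkappa+\hat\beta)\big((1+\epsilon)\varkappa^2+2-t^2+\epsilon\big)-\hat\gamma .
\]
Here $\hat\beta$ and $\hat\gamma$ equal $1+\epsilon$ at $(\lambda_*,0)$. For $\Rea\lambda>\lambda_*-1$ and $|\kappa|<1/10$ they are bounded by $s^{-1/100}$, because $L$ is large.

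The function $t(\varkappa)=(\varkappa^2+2-(1+\varkappa)^{-1})^{1/2}$ has positive derivative on $[0,\infty)$, with $t(0)=1$ and $t\sim\varkappa$ at infinity. Its inverse $\varkappa_0$ is therefore holomorphic on a set $\{\operatorname{dist}(t,[1,\infty))<c'|t|\}$, where $|\varkappa_0'|\asymp1$ and $|\varkappa_0+1|\asymp|t|$. If $c$ is small, $\theta/s$ maps $\cO$, and a larger set of the same form, into this set.

Let $|\varkappa-\varkappa_0(t)|\le c|t|$. If $|t|\le s^{-1/2}$, then $(\lambda,\kappa)$ lies within $O(s^{1/2}\delta^{-2})$ of $(\lambda_*,0)$, so $\hat\beta$ and $\hat\gamma$ are $1+\epsilon$ by Cauchy's estimate. If $|t|\ge s^{-1/2}$, then $\hat\beta/\varkappa$ and $\hat\gamma/\varkappa$ are of size $\epsilon$. In both cases
\[
 D/s^3=(1+\epsilon)(\varkappa+1)\big(\varkappa^2+2-(1+\varkappa)^{-1}-t^2+\epsilon t^2\big).
\]
Rouch\'e's theorem gives a unique root $\kappa_0=s\varkappa_0(t)+\epsilon\theta$, and (iii). Parts (i) and (ii) follow from the bounds on $\theta$ and Cauchy's estimates.
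\end{proof}

\section{Inversion of the Born term}\label{sec:linear}

Let $0<\nu\le s^2$. Let $\kappa(\lambda)$ be holomorphic, real on the real axis, and within $s^{10}$ of $\kappa_0$ in $C^2$. Write $\zeta_\pm(\lambda)$ for $\zeta_\pm(\lambda,\kappa(\lambda))$. Then
\[
 \zeta_\pm'=\pm2d+O(\delta^2),\qquad \zeta_-(\bar\lambda)=-\overline{\zeta_+(\lambda)} .
\]
We consider the domain
\begin{equation}\label{eq:Omega}
 \Omega=\{\lambda:\ \Ima\zeta_\pm(\lambda)>-\nu/2\},
\end{equation}
and assume that $\kappa$ is defined near its closure. On vertical lines $\Ima\zeta_\pm$ is monotone, and on the real axis it equals $2\kappa$. By Proposition~\ref{prop:threshold}, $\Omega$ is thus a subset of $\cO$ bounded by two conjugate graphs of slope $O(\delta^2)$, which start at a common real point and run to infinity. On the lower graph $\gamma_+$ we have $\Ima\zeta_+=-\nu/2$.

\begin{proposition}\label{prop:linear}
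Let $Z$ be bounded and holomorphic near $\overline\Omega$ and real on the real axis, with $\cE=\|\omega Z\|_{L^2(\partial\Omega)}<\infty$. There is a real function $h$, supported in $[-1,\infty)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\|h\|_{\nu/8}\lesssim\nu^{-3}\cE$, $\|e^{\nu y/4}h\|_{L^2\cap L^\infty}\lesssim\cE$, and $\|h\|_{H^n}\le C_n\cE$ for all $n$. Also $|\hat h(2i\kappa(\lambda))|\lesssim\cE$ on $\Omega$.
\item $\|\omega(|\Rea\zeta|/2d)\,\hat h(\zeta)\|_{L^2(\gamma)}\lesssim\cE$ for every graph $\gamma$ of slope at most $1$ in $-\nu/2<\Ima\zeta<3$.
\item $\|\omega\cdot(Z-\hat h\circ\zeta_+-\hat h\circ\zeta_-)\|_{L^2(\gamma)}\lesssim\delta^2\cE$ for every graph $\gamma\subset\Omega$ of slope at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a real Gevrey function, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$, with $\chi'$ even. We choose it so that the even entire function $\vartheta=\widehat{\chi'}$ satisfies $|\vartheta(\zeta)|\lesssim e^{-c|\zeta|^{1/2}}$ in horizontal strips. Note that $\vartheta(0)=1$. Orient $\gamma_+$ from left to right and put
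\[
 h=h_0+\overline{h_0},\qquad h_0(y)=\frac{\chi(y)}{2\pi}\int_{\gamma_+}Z(\mu)e^{-i\zeta_+(\mu)y}\zeta_+'(\mu)\dd\mu .
\]
The curve $\zeta_+(\gamma_+)$ is a horizontal half-line. So $h_0$ is $\chi(y)e^{-\nu y/2}$ times the Fourier transform of a function $n$ supported in $[d\lambda_*,\infty)$, with $\|\omega(\cdot/2d)n\|_2\lesssim\cE$. This gives the norm bounds in (i). For $\Ima\zeta>-\nu/2$,
\begin{equation}\label{eq:cauchy}
 \hat h_0(\zeta)=\frac1{2\pi i}\int_{\gamma_+}Z(\mu)\,\frac{\vartheta(\zeta-\zeta_+(\mu))}{\zeta_+(\mu)-\zeta}\,\zeta_+'(\mu)\dd\mu .
\end{equation}

Split $n$ into its restrictions $n_l$ to the intervals $[l,l+1]$. The contribution of $n_l$ to $e^{i\zeta}\hat h_0(\zeta)$ has norm $\lesssim\|n_l\|_2$ in the Hardy space of $\Ima\zeta>-\nu/2$. By Carleson's embedding theorem \cite[Chapter II]{Garnett}, its norm in $L^2(\gamma)$ is also $\lesssim\|n_l\|_2$, uniformly in $\nu$. For $|\Rea\zeta-l|\ge2$ it is $O(e^{-c|\Rea\zeta-l|^{1/2}}\|n_l\|_2)$, by \eqref{eq:cauchy}. The ratio $\omega(t)/\omega(t')$ grows more slowly than $e^{c'|t-t'|^{1/2}}$ for every $c'>0$. Summing over $l$ with Young's inequality gives (ii). The pointwise bound also gives the last claim in (i). It further shows that $\overline{h_0}$ contributes $O(e^{-c\sqrt\lambda}\cE)$ to $\hat h(\zeta_+(\lambda))$, which is negligible in (iii).

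By Cauchy's formula and the symmetry of $Z$ and $\vartheta$,
\[
 Z(\lambda)=Z_+(\lambda)+\overline{Z_+(\bar\lambda)},\qquad
 Z_+(\lambda)=\frac1{2\pi i}\int_{\gamma_+}Z(\mu)\frac{\vartheta(2d(\lambda-\mu))}{\mu-\lambda}\dd\mu .
\]
Since $h$ is real, $\hat h(\zeta_-(\lambda))=\overline{\hat h(\zeta_+(\bar\lambda))}$. It remains to compare $Z_+(\lambda)$ with \eqref{eq:cauchy} at $\zeta=\zeta_+(\lambda)$. By Proposition~\ref{prop:threshold}(i), the divided difference of $\zeta_+$ between $\lambda$ and $\mu$ is $2d+O(\delta^2)$. It differs from $\zeta_+'(\mu)$ by $O(\delta^2\min\{1,|\lambda-\mu|/\min(1,|\mu-\lambda_*|)\})$. So the two kernels differ by at most
\[
 C\delta^2\Big(1+\frac1{|\lambda-\lambda_*|+|\mu-\lambda_*|}\Big)e^{-c|\lambda-\mu|^{1/2}} .
\]
By the inequalities of Young and Hilbert, this kernel has norm $O(\delta^2)$ between the weighted $L^2$ spaces.
\end{proof}

\section{Iteration and exact degeneracy}\label{sec:iteration}

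\subsection{Construction of the sophon}

\begin{proposition}\label{prop:iteration}
If $\delta$ is small, there is a real $q\in\bigcap_nH^n(\R)$, supported in $[-1,\infty)$ and with $\|q\|_0\le s$, such that the following holds. For every real $\lambda\ge2\lambda_*$ there is a real $\kappa$ with $|\kappa-\kappa_0(\lambda)|\le s^{10}$ and $D(\lambda,\kappa;q)=\cN(\lambda,\kappa;q)=0$.
\end{proposition}

\begin{proof}
Put $\nu_j=8^{-j}s^2$ and $q_0=0$. We construct real functions $q_j$ and holomorphic functions $\kappa_j$, real on the real axis, with $D(\lambda,\kappa_j(\lambda);q_j)=0$. Let $\Omega_j$ be the domain \eqref{eq:Omega} for $\kappa_j$ and $\nu_j$, and put
\[
 Z_j(\lambda)=\cN(\lambda,\kappa_j(\lambda);q_j),\qquad \cE_j=\|\omega Z_j\|_{L^2(\partial\Omega_j)} .
\]
The inductive hypotheses are that $\kappa_j$ is defined near $\overline{\Omega_j}$, and that
\begin{equation}\label{eq:ind}
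 \cE_j\le\nu_j^{30},\qquad \|q_i-q_{i-1}\|_{\nu_i}\lesssim\nu_{i-1}^{27},\qquad
 \|\kappa_i-\kappa_{i-1}\|_{C^2}\lesssim\nu_{i-1}^{24}\qquad(1\le i\le j).
\end{equation}
For $j=0$ they hold by \eqref{eq:dD}, because $L^3/20$ is much larger than $60\cdot\frac{16}3L^2$.

\emph{The new functions.}
Let $h$ be given by Proposition~\ref{prop:linear} for $Z_j$, and put $q_{j+1}=q_j-h$. Then $\|h\|_{\nu_{j+1}}\lesssim\nu_j^{27}$. By Proposition~\ref{prop:Born}, the increments of $D$ and $\cN$ from $q_i$ to $q_{i+1}$ are $O(\nu_i^{27})$ on $\cD_{\nu_{i+1}}$, for $i\le j$. Cauchy's estimate in $\kappa$ and summation over $i$ give
\begin{equation}\label{eq:dkappa}
 |\partial_\kappa D(\cdot\,;q_{j+1})-\partial_\kappa D(\cdot\,;0)|+|\partial_\kappa\cN(\cdot\,;q_{j+1})|\lesssim s^{52}
 \qquad\text{on }\cD_{0.9\nu_{j+1}} .
\end{equation}
Suppose that $(\lambda,\kappa_j(\lambda))\in\cD_{0.8\nu_{j+1}}$. By \eqref{eq:dD}, $D(\lambda,\kappa_j;q_{j+1})=O(e^{-c\lambda}[h])$, with $[h]$ evaluated at $(\lambda,\kappa_j(\lambda))$ and $\nu=\nu_{j+1}$. By Proposition~\ref{prop:threshold}(iii) and \eqref{eq:dkappa}, the function $D(\lambda,\cdot\,;q_{j+1})$ has exactly one root $\kappa_{j+1}$ within $c\nu_{j+1}$ of $\kappa_j$, and
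\begin{equation}\label{eq:step}
 |\kappa_{j+1}-\kappa_j|\lesssim s^{-2}e^{-c\lambda}[h]\lesssim\nu_j^{26}.
\end{equation}
The set of these $\lambda$ contains a $c\nu_j$-neighborhood of $\Omega_{j+1}$. Cauchy's estimate in $\lambda$ therefore gives the $C^2$ bound in \eqref{eq:ind}. Also $\overline{\Omega_{j+1}}\subset\Omega_j$.

\emph{The new error.}
On $\partial\Omega_{j+1}$ write
\[
 Z_{j+1}=Z_j-\int_0^1\partial_q\cN(\lambda,\kappa_j;q_j-th)[h]\dd t
 +\big(\cN(\lambda,\kappa_{j+1};q_{j+1})-\cN(\lambda,\kappa_j;q_{j+1})\big).
\]
By \eqref{eq:dkappa} and \eqref{eq:step}, the last bracket is $O(e^{-c\lambda}[h])$. Insert \eqref{eq:dN} in the integral. We estimate each resulting term in $L^2(\partial\Omega_{j+1})$ with weight $\omega$.
\begin{itemize}[leftmargin=1.5em]
\item The term $Z_j-\hat h(\zeta_+)-\hat h(\zeta_-)$ has norm $O(\delta^2\cE_j)$, by Proposition~\ref{prop:linear}(iii).
\item The terms $(c_\pm-1)\hat h(\zeta_\pm)$ have norm $O(\delta\cE_j)$, by part (ii) and $|\kappa_j|\lesssim\delta$.
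\item So do the terms with $b_\pm$. Indeed $\omega(\lambda)e^{-c|\eta|/\sqrt\lambda}\lesssim\omega(|\Rea\tilde\zeta_\pm+\eta|/2d)$. We apply part (ii) to the curves $\tilde\zeta_\pm+\eta$ and integrate against $\langle\eta\rangle^{-2}$.
\item The remaining terms are $O(\omega^{-3}[h])$. By parts (i) and (ii), $[h]$ is the sum of a bounded function and an $L^2$ function of $\lambda$, both of norm $O(\cE_j)$. So these terms have norm $O(\cE_j/\omega(\lambda_*))$.
\end{itemize}
Thus $\cE_{j+1}\le C\delta\cE_j$, with $C$ independent of $j$ and $\delta$. For $C\delta\le8^{-30}$ this closes the induction.

\emph{The limit.}
By \eqref{eq:ind} and Proposition~\ref{prop:linear}(i), $q_j$ converges in $\|\cdot\|_0$ and in every $H^n$. A real $\lambda\ge2\lambda_*$ lies in every $\Omega_j$, at distance $\gtrsim\delta^2$ from the boundary. So $Z_j(\lambda)\to0$ by Cauchy's formula. Also $\kappa_j(\lambda)$ converges to some $\kappa>0$. The conclusion follows from the continuity of $D$ and $\cN$ on $\cD_0$.
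\end{proof}

\subsection{Completion of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $V_R$ by \eqref{eq:VR}, with $q$ from Proposition~\ref{prop:iteration}. The potential is smooth with bounded derivatives, takes values in $[0,B+1]$, and does not depend on $\lambda$. It has isolated nondegenerate zeros at $\pm r_w$.

Let $\lambda\ge2\lambda_*$, and let $\kappa$ be as in Proposition~\ref{prop:iteration}. Then $M_{11}=2\kappa+O(e^{-c\lambda})\ne0$. By \eqref{eq:det} and Lemma~\ref{lem:eigen}, the number
\[
 E=\sqrt2\lambda-\tfrac12\kappa^2+O(e^{-c\lambda})\le\sqrt2\lambda-\delta^2/6
\]
is an eigenvalue of $H$ in both parity sectors.

We show that there is no other spectrum below $\sqrt2\lambda-\delta^2/12$. Take a smooth partition $\chi_R^2+\chi_L^2+\chi_0^2=1$, where $\chi_R=1$ near the right well and is supported in $|r-r_w|<1$, and $\chi_L(r)=\chi_R(-r)$. The IMS localization error is bounded and is supported where $W=1$. On the support of $\chi_0$, the potential $V$ minus $\lambda^{-2}$ times this error is at least a smooth even function $\widetilde W(x)$, which equals $W$ for $|x|\le d+1$ and is at least $1/2$ elsewhere. Lemma~\ref{lem:mode} applies to $\widetilde W$, so the outer piece is bounded below by $\sqrt2\lambda-O(e^{-c\lambda})$. If $\chi_Ru$ is orthogonal to $\phi$, the right piece is bounded below by $(\sqrt2+c)\lambda$, and likewise on the left. Hence $H\ge\sqrt2\lambda-\delta^2/12$ on a subspace of codimension two. The min--max principle now gives (i) and (ii).

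Finally, $\chi_R\phi$ is a quasimode of $H$ with exponentially small error, by Agmon's estimate. Its energy is $\varepsilon_w\le\sqrt2\lambda-\delta^2/6$, by \eqref{eq:Pi}. So it is exponentially close to the ground eigenspace. Its normalized even and odd parts are therefore exponentially close to normalized eigenfunctions $\psi_\pm$. The function $\psi=(\psi_++\psi_-)/\sqrt2$ is exponentially close to $\phi$, and satisfies (iii).
\end{proof}

\begin{remark}\label{rem:single}
The last two paragraphs also apply when $V$ is replaced by $B+1$ for $x<0$. They show that the single-well Hamiltonian has a simple ground state, exponentially close to $\phi$, with a gap of at least $\delta^2/13$.
\end{remark}

\appendix
\section{Liouville--Green estimates}

We use the Liouville--Green theorem in the following form \cite[Chapter 6, \S\S2 and 11]{Olver}. Let $\cQ$ be smooth on an interval, or holomorphic along a nearly horizontal path, with $|\arg\cQ|\le1/2$. Suppose that
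\[
 \mathcal V=\sup|\cQ'||\cQ|^{-3/2}+\int\big(|\cQ''||\cQ|^{-3/2}+|\cQ'|^2|\cQ|^{-5/2}\big)
\]
is small. Then $u''=\cQ u$ has solutions
\begin{equation}\label{eq:LG}
 w_\pm=\cQ^{-1/4}e^{\pm\int\sqrt\cQ}(1+O(\mathcal V)),\qquad
 w_\pm'=\pm\cQ^{1/4}e^{\pm\int\sqrt\cQ}(1+O(\mathcal V)).
\end{equation}
Consequently the Green's function on the line, or on a half-line with a Dirichlet condition, exists and is bounded by
\begin{equation}\label{eq:LGG}
 C|\cQ(x)\cQ(x')|^{-1/4}\exp\Big(-\Big|\Rea\int_{x'}^x\sqrt\cQ\Big|\Big).
\end{equation}

Take $\cQ=(k-\lambda x)^2+\lambda^2W-E$ and $\mathsf p=p(x,\xi)\Rea\lambda$, with $|\Ima k|\le c\lambda$. Call an interval \emph{regular} for $k$ if $\mathsf p\ge C_0(\sqrt\lambda+|\Ima k|)$ on it, where $C_0$ is large. On a regular interval $\cQ=\mathsf p^2(1+O(1/C_0))$, $|\cQ'|\lesssim\lambda\mathsf p$ and $|\cQ''|\lesssim\lambda^2$. Since $\mathsf p$ grows linearly away from its minimum, $\mathcal V\lesssim C_0^{-2}$.

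There is one exception. If $|\xi|\ge\sqrt\lambda$, the first estimate may fail near $x=\xi$, where $W$ is constant. In that case we continue the equation from the point $\pm(d+6L+1)$ along the complex ray through $k/\lambda$. This ray makes an angle $O(\lambda^{-1/2})$ with the real axis, and it selects the same decaying solution. Along it $\cQ$ has small argument and $\mathcal V\lesssim1/\lambda$. So \eqref{eq:LG} and \eqref{eq:LGG} hold on bounded sets in this case too.

On bounded regular intervals, expansion of the square root gives
\begin{equation}\label{eq:crude}
 \sqrt\cQ=\mathsf p+O(\sqrt\lambda+|\Ima k|).
\end{equation}
If $|\Ima k|\le3$, it gives more precisely
\begin{equation}\label{eq:fine}
 \Rea\sqrt\cQ=\mathsf p-\frac1{\sqrt2\,p}+O(\lambda^2\mathsf p^{-3}+\mathsf p^{-1}),\qquad \Ima\sqrt\cQ=O(1).
\end{equation}
The error term in \eqref{eq:fine} has a bounded integral. We fix $C_1$ so large that the whole line is regular when $n_k\ge C_1\sqrt\lambda$ and $|\Ima k|\le c\min(\lambda,n_k)$.

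\begin{proof}[Proof of Lemma~\ref{lem:LG}]
By symmetry let $\xi\ge0$. Near the right channel $p^2=2(x-\frac{d+\xi}2)^2+\frac12(\xi-d)^2$. So the term $1/(\sqrt2p)$ in \eqref{eq:fine} contributes a factor $O(\lambda^{1/4})$ from each side of the channel. This factor is comparable to $\lambda^{1/4}$ if $|k-\lambda d|\le2$.

If $n_k\ge C_1\sqrt\lambda$, then \eqref{eq:LGG} gives $|G_k(x,-x')|\lesssim\lambda^{-1/2}e^{-\lambda\Phi}$, which implies \eqref{eq:Gcross}.

Otherwise, the half-lines beyond $x_\pm=d\pm C_2\lambda^{-1/2}$ are regular for large $C_2$, and $\lambda\Phi(x_-,x_+;\xi)=O(1)$. From $x_\pm$ to a point at distance at least $1$ from the channel, the prefactor $\cQ^{-1/4}$ loses $\lambda^{-1/4}$, which cancels the factor above. So the decaying solutions decrease by $O(e^{-\lambda\Phi})$ over this range, and by a comparable amount if $|k-\lambda d|\le2$. Lemma~\ref{lem:mode} gives $|u_k(x_\pm)|\asymp\lambda^{1/4}$ in the latter case, and $|G_k(x_+,x_-)|\lesssim\lambda^{1/2}\langle n_k\rangle^{-2}$ for $|\Ima k|=1$. This proves \eqref{eq:u} and \eqref{eq:Gcross}. The claim about arguments follows from $\Ima\sqrt\cQ=O(1)$, since $\mathcal V=O(1/\lambda)$ on $|x|\ge a$.
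\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Let $y>y'$; the other case is symmetric. Put $x_j=d+C_22^j\lambda^{-1/2}$ for $0\le j\le J$, where $\frac12<x_J-d\le1$. Let $G^{(j)}$ be the Dirichlet Green's function on $(x_j,\infty)$, and let $G^{(-1)}=G_k$. Let $u_+$ be the solution decaying at $+\infty$. For $x,x'\ge a$ and $-1\le j<j'\le J$,
\begin{equation}\label{eq:telescope}
 G^{(j)}(x,x')-G^{(j')}(x,x')=\frac{u_+(x)u_+(x')}{u_+(x_{j'})^2}\,G^{(j)}(x_{j'},x_{j'}).
\end{equation}
Indeed, the left side is a decaying solution in each variable on $[x_{j'},\infty)$, and the constant is found at $x=x'=x_{j'}$.

The half-line $(x_J,\infty)$ is regular for $|\Ima k|\le c\lambda$. By \eqref{eq:LGG},
\[
 |G^{(J)}(x,x')|\lesssim(\lambda+|k|)^{-1}e^{-c(\lambda+|k|)|x-x'|}.
\]
Moving the contour for $G^{(J)}$ to $\Ima k=c\lambda$ gives the first term of \eqref{eq:near}. For large $Y$ it also gives a contribution satisfying \eqref{eq:far}. On $\Ima k=1$, formula \eqref{eq:telescope} with $j=-1$ and $j'=J$ gives $G_k-G^{(J)}=O(e^{-c(\lambda+|k|)})$. This proves \eqref{eq:near}.

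For \eqref{eq:far}, write $G_k-G^{(J)}$ as the sum of the terms \eqref{eq:telescope} with $j'=j+1$. Move the contour of the $j$th term up to
\[
 \Ima k=\eta_j(k):=c\min(\lambda,2^j\sqrt\lambda+n_k).
\]
For $j\ge0$, the half-line $(x_j,\infty)$ is regular on and below this contour, so no pole is crossed and $G^{(j)}(x_{j+1},x_{j+1})=O(1)$. For $j=-1$, no pole is crossed and $G_k(x_0,x_0)=O(\lambda^{1/2})$. This follows from Lemma~\ref{lem:mode} where $n_k\le C_1\sqrt\lambda$, and from regularity elsewhere.

Next, $p$ is $1$-Lipschitz in $\xi$, and $p(x,\xi)\ge p(x,d)$ when $\xi\le0$ and $x\ge d$. Also $\lambda S(x_{j+1})\lesssim\eta_j$. So \eqref{eq:LG} and \eqref{eq:crude} give
\[
 |u_+(x)/u_+(x_{j+1})|\lesssim e^{-\lambda S(x)+C\eta_j(k)},
\]
with an additional factor $e^{-c|k|}$ for $|\xi|$ large. The constants do not depend on $Y$. Choose $Y$ so large that $|e^{ik(y-y')}|=e^{-\eta_j(y-y')}$ absorbs $e^{2C\eta_j}$ with half of its exponent to spare. Since $\eta_j\gtrsim\sqrt\lambda$, integration in $k$ and summation over the $O(\log\lambda)$ values of $j$ give \eqref{eq:far}.
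\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, and S. A. Nazarov, \emph{Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions}, arXiv:1410.8382.

\bibitem{BFGHSW} K. Buck, C. L. Fefferman, J. G\'omez-Serrano, A. Hayat, J. Shapiro, and M. I. Weinstein, \emph{Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant}, arXiv:2609.21078.

\bibitem{Chesnel} L. Chesnel, \emph{A few techniques to achieve invisibility in waveguides}, arXiv:2511.09172.

\bibitem{FKSW} C. L. Fefferman, S.-Y. Kwon, J. Shapiro, and M. I. Weinstein, \emph{Average lower bound on magnetic double-well tunneling with asymptotically large well separation}, arXiv:2610.26637.

\bibitem{FSW22} C. L. Fefferman, J. Shapiro, and M. I. Weinstein, \emph{Lower bound on quantum tunneling for strong magnetic fields}, SIAM J. Math. Anal. 54 (2022), 1105--1130.

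\bibitem{FSW-PNAS} C. L. Fefferman, J. Shapiro, and M. I. Weinstein, \emph{Quantum tunneling and its absence in deep wells and strong magnetic fields}, Proc. Natl. Acad. Sci. USA 122 (2025), e2420062122.

\bibitem{FSW-absence} C. L. Fefferman, J. Shapiro, and M. I. Weinstein, \emph{Magnetic double-wells: absence of tunneling}, arXiv:2509.02857.

\bibitem{FSW-lower} C. L. Fefferman, J. Shapiro, and M. I. Weinstein, \emph{Magnetic double-wells: lower bounds on tunneling}, with an appendix by T. Shpigel, arXiv:2511.13470.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Helffer88} B. Helffer, \emph{Semi-classical analysis for the Schr\"odinger operator and applications}, Lecture Notes in Mathematics 1336, Springer, 1988.

\bibitem{HK24} B. Helffer and A. Kachmar, \emph{Quantum tunneling in deep potential wells and strong magnetic field revisited}, Pure Appl. Anal. 6 (2024), 319--352.

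\bibitem{HS84} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem{HS87} B. Helffer and J. Sj\"ostrand, \emph{Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 625--657.

\bibitem{Mor24} L. Morin, \emph{Tunneling effect between radial electric wells in a homogeneous magnetic field}, Lett. Math. Phys. 114 (2024), art. 29.

\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265--315.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{Simon84} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues II. Tunneling}, Ann. of Math. (2) 120 (1984), 89--118.

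\end{thebibliography}
\endgroup
\end{document}
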